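\documentclass[12pt, a4paper, parskip=half, abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Unimod}{\textup{Unimod}^{s}(R)^{\simeq}}
\title{A short proof of homological stability for automorphisms of symmetric bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Nadig's homological stability theorem for orthogonal groups of symmetric bilinear forms, including its version with twisted coefficients. The space of destabilisations is shown to be highly connected by a single induction, in which hyperbolic planes serve as auxiliary vertices. The argument works over every principal ideal domain, needs no cancellation hypothesis, and improves the stable range.
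\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Much of what is known about the homology of arithmetic groups comes from studying them in families. A stability theorem shows that in low degrees the homology does not change along the family, and the limit is then computed by some form of $K$-theory. For isometry groups of forms the relevant theory is Grothendieck-Witt theory, which is now well understood over number rings even though $2$ is not invertible there (\cite{nine}, \cite{HS}). Turning this into information about individual groups requires stability theorems that also do without a unit $2$.

For quadratic forms one stabilises by the hyperbolic plane $H$. Stability is then known through work of Vogtmann (\cite{Vog}), Charney (\cite{Cha}), Mirzaii and van der Kallen (\cite{MvdK}), and Friedrich (\cite{Fri}), among others. For symmetric bilinear forms over a ring $R$ the plane $H$ does not suffice, since a sum of copies of $H$ contains only vectors $x$ with $\lambda(x,x)\in 2R$. One has to allow all of the metabolic planes
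$$\theta(r) := \left(R^2,\begin{pmatrix}0&1\\1&r\end{pmatrix}\right),\qquad r\in R,$$
of which $H=\theta(0)$ is one.

Nadig (\cite[Thm. 4.7]{Nad}) proved stability with respect to $F=\theta(r)$ over those principal ideal domains in which every square is congruent modulo $2$ to zero or to the square of a unit. The theorem concerns forms $M$ that belong to a so-called $F$-cancellative groupoid. Its range involves the isotropic rank $z(M)$ and the complexity $c(M)$, the latter being the number of generators of the set of values $\lambda(x,x)$ modulo $2$. With constant coefficients it gives isomorphisms in degrees $i\leq \frac{z(M)-3c(M)-6}{2}$. The proof classifies metabolic forms and then passes through a chain of posets, beginning with van der Kallen's poset of unimodular sequences (\cite{vdK}). Along the way it uses the nerve theorem of \cite{MvdK}, a spectral sequence, the shellability of matroids, and a separate study of the fundamental group.

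This paper gives a proof that needs none of these tools. Let $g(M)$ be the largest $k$ for which $H^k$ embeds in $M$; one has $g(M)\geq z(M)-c(M)$. With constant coefficients the result reads:
\begin{theorem}\label{intromain}
Let $R$ be a principal ideal domain, let $F=\theta(r)$, and let $M$ be a non-degenerate symmetric bilinear form over $R$ that has $F$ as a summand. The stabilisation map
$$H_i(O(M))\to H_i(O(M\oplus F))$$
is an isomorphism for $i\leq \frac{g(M)-3}{2}$, and in particular for $i\leq\frac{z(M)-c(M)-3}{2}$.
\end{theorem}
The full statement is Theorem \ref{main}. It contains every case of \cite[Thm. 4.7]{Nad}, for constant, split and general coefficient systems of finite degree, with $z(M)-c(M)-2$ in place of $z(M)-3c(M)-5$. Since no cancellation is assumed, we may also start from any form whatsoever, which was left open for $R=\mathbb Z[i]$ in \cite[Sec. 5]{Nad}:
\begin{kor}\label{introoffset}
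For every non-degenerate form $M$ and every $F=\theta(r)$ over a principal ideal domain, the map $H_i(O(M\oplus F^n))\to H_i(O(M\oplus F^{n+1}))$ is an isomorphism for $i\leq\frac{n-4}{2}$.
\end{kor}

As in \cite{Nad}, the machine of Randal-Williams and Wahl (\cite{RWW}) reduces the problem to the connectivity of a complex of mutually orthogonal copies of $F$. Our starting point is the treatment of hyperbolic planes in quadratic modules over $\mathbb Z$ by Galatius and Randal-Williams (\cite[Thm. 3.2, Sec. 4]{GRW}). They allow degenerate forms, observe that passing to a hyperplane lowers $g$ by at most one, and push spheres first into $e^\perp$ and then into $\langle e,f\rangle^\perp$, for a hyperbolic pair $(e,f)$. Lemma \ref{hyperplane} and Steps 1 and 2 in the proof of Theorem \ref{conn} are adaptations of their argument.

That argument does not apply to $F$ as it stands, because a hyperplane may contain no copy of $F$ at all. For instance, in an odd unimodular lattice over $\mathbb Z$ the orthogonal complement of a characteristic vector is even. What we add is a way around this. We enlarge the complex by admitting hyperbolic planes as further vertices, prove that the larger complex is highly connected by pushing spheres into its hyperbolic part, and then retract a skeleton of it onto the original complex. The idea of controlling the values $\lambda(x,x)$ modulo $2$ on orthogonal complements is Nadig's, and Lemmas \ref{exchange} and \ref{zc} have counterparts in \cite{Nad}; we prove both directly. Apart from standard algebra and topology, the only results used without proof are two general facts from \cite{RWW}, stated below as Proposition \ref{ordered} and Theorem \ref{machine}.

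\section{Preliminaries}
\subsection{Combinatorial tools}
For a simplex $\sigma$ we write $|\sigma|$ for its number of vertices, and $X^{(n)}$ is the $n$-skeleton of a simplicial complex $X$. A space is $(-1)$-connected if it is non-empty, and $n$-connectedness is no condition when $n\leq -2$.

Let $Y$ be a full subcomplex of $X$. Call a non-empty simplex $\sigma$ of $X$ \textit{outer} if none of its vertices lies in $Y$, and put $L_\sigma := Y\cap\Link_X(\sigma)$. Let $X_p\subseteq X$ consist of the simplices with at most $p$ vertices outside $Y$, so that $X_0=Y$. The next lemma is standard; the case $p=0$ is \cite[Prop. 2.5]{GRW}.
\begin{lem}\label{outer}
Let $n,p\geq 0$. If $L_\sigma$ is $(n-|\sigma|)$-connected for every outer simplex $\sigma$ with $|\sigma|>p$, then the pair $(X,X_p)$ is $n$-connected.
\end{lem}
\begin{proof}
For $k\geq1$, we obtain $X_k$ from $X_{k-1}$ by attaching the contractible complex $\sigma * L_\sigma$ along $\partial\sigma * L_\sigma$, for each outer $\sigma$ with $|\sigma|=k$. The complex $\partial\sigma * L_\sigma$ is the $(k-1)$-fold suspension of $L_\sigma$, so it is $(n-1)$-connected when $k>p$. Hence $(X_k,X_{k-1})$ is $n$-connected for all $k>p$.
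\end{proof}

Let $X^{\textup{ord}}$ be the semi-simplicial set whose simplices are the simplices of $X$ together with an ordering of their vertices.
\begin{prop}[{\cite[Prop. 2.14]{RWW}}]\label{ordered}
If $X$ is $n$-connected and the link of each simplex $\sigma$ is $(n-|\sigma|)$-connected, then $X^{\textup{ord}}$ is $n$-connected.
\end{prop}

\subsection{The stability machine}\label{machinesec}
From now on $R$ is a principal ideal domain. A \textit{form} is a finitely generated free $R$-module $N$ with a symmetric bilinear map $\lambda\colon N\times N\to R$. It is \textit{non-degenerate} if $\lambda$ induces an isomorphism $N\to N^*$. We write $\Unimod$ for the groupoid of non-degenerate forms and $O(N)$ for the isometry group of $N$.

Let $\mathcal G\subseteq\Unimod$ be a full subgroupoid that contains $0$ and is closed under isomorphisms and direct sums. The symmetric monoidal category $U\mathcal G$ of \cite[Sec. 1.1]{RWW} has the same objects as $\mathcal G$. Its morphisms are the isometric embeddings whose orthogonal complement lies in $\mathcal G$. For $A,F\in\mathcal G$, the \textit{space of destabilisations} $W_n(A,F)$ is the semi-simplicial set whose $p$-simplices are the morphisms $F^{p+1}\to A\oplus F^n$, with face maps that omit one copy of $F$.

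A \textit{coefficient system at $(A,F)$} is a functor $\mathcal A$ to abelian groups from the full subcategory of $U\mathcal G$ on the objects $A\oplus F^n$, $n\geq0$. The notions of a (split) system of degree $d$ at $0$ are those of \cite[Def. 4.10]{RWW}; we will not need to unpack them. With $F$ fixed, a \textit{(split) coefficient system on $\mathcal G$ of degree $d$ at $0$} is a functor on $U\mathcal G$ that restricts to such a system at each $(A,F)$.

For a system of degree $d\geq0$, we say that the stabilisation map
\begin{equation}\label{stab}
H_i(O(M),\mathcal A(M))\to H_i(O(M\oplus F),\mathcal A(M\oplus F))
\end{equation}
\textit{is stable with parameter $m$} if it is an epimorphism or an isomorphism in the following ranges:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
 & epimorphism & isomorphism\\ \hline
$\mathcal A$ arbitrary & $i\leq \frac m2-d$ & $i\leq\frac{m-2}{2}-d$\\
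$\mathcal A$ split & $i\leq\frac{m-d}{2}$ & $i\leq\frac{m-d-2}{2}$\\
$\mathcal A$ constant & $i\leq\frac m2$ & $i\leq\frac{m-1}{2}$
\end{tabular}
\end{center}
In this language, \cite[Thm. 4.7]{Nad} asserts stability with parameter $z(M)-3c(M)-5$.

\begin{theorem}[{\cite[Thms. 3.1 and 4.20]{RWW}}]\label{machine}
Suppose that $A,F\in\mathcal G$ satisfy the following for all $n\geq1$:
\begin{enumerate}
\item[(a)] For $0\leq p<n$, every morphism $F^{p+1}\to A\oplus F^n$ in $U\mathcal G$ has orthogonal complement isomorphic to $A\oplus F^{n-p-1}$.
\item[(b)] $W_n(A,F)$ is $\lfloor\frac{n-2}{2}\rfloor$-connected.
\end{enumerate}
Let $\mathcal A$ be a coefficient system at $(A,F)$ of degree $d$ at $0$, and let $M=A\oplus F^m$ with $m\geq1$. Then \eqref{stab} is stable with parameter $m$.
\end{theorem}
Condition (a) is what local homogeneity (\cite[Def. 1.2]{RWW}) amounts to here. Indeed, two embeddings with isomorphic complements differ by an isometry, and an isometry that fixes $F^{p+1}$ pointwise is the same as an isometry of the complement.

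\section{Symmetric bilinear forms and associated complexes}
This section contains all the algebra that we need. Forms are allowed to be degenerate, so that every submodule of a form is again a form.

An \textit{$r$-pair} in a form $N$ is a pair $v=(e,f)$ of vectors with
$$\lambda(e,e)=0,\qquad \lambda(e,f)=1,\qquad\lambda(f,f)=r,$$
or equivalently an isometric embedding $\theta(r)\to N$. A \textit{pair} is an $r$-pair for some $r$, and a $0$-pair is called \textit{hyperbolic}. As $\theta(r)$ is non-degenerate, a pair $v$ gives an orthogonal splitting $N=\langle e,f\rangle\oplus v^\perp$. If $\sigma$ is a set of pairs, $\sigma^\perp$ denotes the submodule orthogonal to all of them. Every metabolic plane is some $\theta(r)$, since by non-degeneracy a generator $e$ of a Lagrangian admits an $f$ with $\lambda(e,f)=1$.

The \textit{Witt index} $g(N)$ is the largest $k$ such that $H^k$ embeds isometrically in $N$. The \textit{parity} $P(N)$ is the image of the additive map
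$$q\colon N\to R/(2),\qquad x\mapsto\lambda(x,x).$$
We write $r\in P(N)$ when the residue class of $r$ lies in $P(N)$. We always have $0\in P(N)$, and since $q$ vanishes on $H$ we have $P(N\oplus H)=P(N)$.

The first lemma is the analogue of an observation in \cite[Sec. 4]{GRW}. Its proof is a classical use of the Smith normal form.
\begin{lem}\label{hyperplane}
For every linear map $\ell\colon N\to R$ we have $g(\ker\ell)\geq g(N)-1$.
\end{lem}
\begin{proof}
Identify $H^2$ with the module of $(2\times2)$-matrices, equipped with $\lambda(x,y)=\det(x+y)-\det x-\det y$. The diagonal and the antidiagonal matrices are then orthogonal copies of $H$. A linear function on $H^2$ has the form $\lambda(x,-)$. By the Smith normal form, some isometry $y\mapsto ayb$ with $a,b\in SL_2(R)$ makes $x$ diagonal. Thus $H^2$ can be written as an orthogonal sum of two copies of $H$, on the second of which the function vanishes. Now take a copy of $H^{g(N)}$ in $N$, and apply this to the first and the $j$-th summand for $j=2,\dots,g(N)$ in turn. Afterwards $\ell$ vanishes on all summands but the first.
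\end{proof}

\begin{lem}\label{complement}
Let $N$ be a form.
\begin{enumerate}
\item If $v=(e,f)$ is a pair and $Z$ is a submodule with $e\in Z\subseteq e^\perp$, then $Z\cap v^\perp\cong Z/Re$ as forms. Moreover, $Z\cap v^\perp$ has the same Witt index and parity as $Z$.
\item If $\sigma$ is a finite set of mutually orthogonal pairs, then $g(\sigma^\perp)\geq g(N)-|\sigma|$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $x\mapsto x-\lambda(x,f)e$ retracts $Z$ onto $Z\cap v^\perp$ and has kernel $Re$. It preserves $\lambda$ because $e$ is orthogonal to $Z$. This proves (1). Taking $Z=e^\perp$ and using Lemma \ref{hyperplane}, we get $g(v^\perp)=g(e^\perp)\geq g(N)-1$. Induction on $|\sigma|$ gives (2).
\end{proof}

\begin{lem}\label{exchange}
Let $h=(e,f)$ be a hyperbolic pair in $N$ and let $r\in P(N)$. Then there is an $r$-pair $v=(e,f')$ in $N$, and it satisfies $v^\perp\cong h^\perp$ and $r\in P(v^\perp)$. In particular, $B\oplus H\cong B\oplus\theta(r)$ for every form $B$ with $r\in P(B)$.
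\end{lem}
\begin{proof}
Since $P(h^\perp)=P(N)$, there are $u\in h^\perp$ and $t\in R$ with $\lambda(u,u)=r+2t$. Put $f':=f+u-te$. Then $v=(e,f')$ is an $r$-pair, and $v^\perp\cong e^\perp/Re\cong h^\perp$ by Lemma \ref{complement}(1). For the last claim take $N=B\oplus H$.
\end{proof}

We next compare $g$ with the invariants of \cite{Nad}. The \textit{isotropic rank} $z(M)$ is the largest rank of a direct summand of the module $M$ on which $\lambda$ vanishes identically. Let $a\in R$ act on $R/(2)$ as multiplication by $a^2$. This is a module structure for which $q$ is linear, and the \textit{complexity} $c(M)$ is the least number of generators of the submodule $P(M)$. For the rings considered in \cite{Nad}, either $2$ is a unit and $c(M)=0$, or the squares in $R/(2)$ form a field and $c(M)$ is the dimension of $P(M)$ over it. So our definition extends the one given there.
\begin{lem}\label{zc}
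A non-degenerate form $M$ satisfies $g(M)\geq z(M)-c(M)$.
\end{lem}
\begin{proof}
Write $z=z(M)$ and $c=c(M)$, and let $L$ be a summand of rank $z$ on which $\lambda$ vanishes. The map $M\cong M^*\to L^*$ is onto, so some submodule $L'\subseteq M$ maps isomorphically to $L^*$. As $R$ is a principal ideal domain, $q(L')\subseteq P(M)$ can be generated by $c$ elements. Hence at most $c$ invariant factors of $L'\cap\ker q$ in $L'$ are non-units, and $L'$ has a basis $f_1,\dots,f_z$ with $\lambda(f_i,f_i)=2t_i$, $t_i\in R$, for $i\leq z-c$. Let $e_1,\dots,e_z$ be the dual basis of $L$. Then
$$\Big(e_i,\ f_i-t_ie_i-\sum_{j<i}\lambda(f_i,f_j)e_j\Big),\qquad 1\leq i\leq z-c,$$
are mutually orthogonal hyperbolic pairs.
\end{proof}

\begin{ddd}\label{admissible}
Let $F=\theta(r)$. A full subgroupoid $\mathcal G\subseteq\Unimod$, closed under isomorphisms, is $F$-admissible if:
\begin{enumerate}
\item it contains $0$ and $F$;
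\item each of its non-zero objects has $F$ as a summand;
\item it is closed under direct sums;
\item it contains $M$ whenever it contains $M\oplus F$ and $F$ is a summand of $M$.
\end{enumerate}
\end{ddd}
The $F$-cancellative groupoids of \cite{Nad} are the $F$-admissible ones in which, in addition, $M\oplus F\cong N\oplus F$ implies $M\cong N$. We will not use this last condition. There is an evident largest $F$-admissible groupoid $\mathcal G_F$, consisting of $0$ and all non-degenerate forms with $F$ as a summand.

\begin{ddd}
For a form $N$ and $r\in R$, let $K_r(N)$ be the simplicial complex whose simplices are the finite non-empty sets $\sigma$ of mutually orthogonal $r$-pairs in $N$ such that $r\in P(\sigma^\perp)$.
\end{ddd}
Three properties follow at once from the definition. If $N'\subseteq N$, then $K_r(N')\subseteq K_r(N)$. The link of a simplex $\sigma$ in $K_r(N)$ is $K_r(\sigma^\perp)$. Finally, for $r=0$ the parity condition is empty, so every set of mutually orthogonal hyperbolic pairs is a simplex of $K_0(N)$.

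\section{High connectivity of the space of destabilisations}
\begin{theorem}\label{conn}
Let $N$ be a form, let $r\in P(N)$, and let $n$ be an integer with $g(N)\geq 2n+3$. Then $K_r(N)$ is $n$-connected.
\end{theorem}
\begin{proof}
We use induction on $n$, for all $N$ and $r$ at once. There is nothing to prove for $n\leq-2$, and for $n=-1$ Lemma \ref{exchange} provides a vertex. Let $n\geq0$. For $k\geq1$ we have $g(N)-k-1\geq 2(n-k)+3$, so the induction hypothesis gives:
\begin{equation}\label{ih}
\text{if $k\geq1$, $s\in P(Z)$ and $g(Z)\geq g(N)-k-1$, then $K_s(Z)$ is $(n-k)$-connected.}
\end{equation}
All orthogonal complements below are taken in $N$.

\underline{Step 1}: \textit{For every hyperbolic pair $(e,f)$ in $N$ and every $s\in P(N)$, the inclusion $K_s(e^\perp)^{(n)}\to K_s(N)$ is null-homotopic.}

By Lemma \ref{exchange}, $K_s(N)$ has a vertex of the form $v=(e,f')$. If $\sigma$ is any set of pairs in $e^\perp$, then $\sigma^\perp\cap e^\perp$ contains $e$. By Lemma \ref{complement}(1), it therefore has the same parity and Witt index as $\sigma^\perp\cap v^\perp$.

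The equality of parities shows that $K_s(v^\perp)$ is a full subcomplex of $K_s(e^\perp)$. It also shows, for each simplex $\sigma$ of $K_s(e^\perp)$, that
$$K_s(v^\perp)\cap\Link_{K_s(e^\perp)}(\sigma)=K_s(\sigma^\perp\cap v^\perp)\qquad\text{and}\qquad s\in P(\sigma^\perp\cap v^\perp).$$
The equality of Witt indices, together with Lemmas \ref{hyperplane} and \ref{complement}(2), gives
$$g(\sigma^\perp\cap v^\perp)=g(\sigma^\perp\cap e^\perp)\geq g(N)-|\sigma|-1.$$
By \eqref{ih} and Lemma \ref{outer}, the pair $(K_s(e^\perp),K_s(v^\perp))$ is $n$-connected. So the inclusion of $K_s(e^\perp)^{(n)}$ is homotopic to a map into $K_s(v^\perp)$. This complex is the link of $v$ in $K_s(N)$, and so can be contracted in the star of $v$.

Now let $X$ be the complex whose simplices are the finite non-empty sets $\sigma$ of mutually orthogonal pairs in $N$, each of them hyperbolic or an $r$-pair, such that $r\in P(\sigma^\perp)$. Splitting off a hyperbolic plane does not change parity. Hence any set of mutually orthogonal hyperbolic pairs in $\sigma^\perp$ can be added to a simplex $\sigma$, and $X$ contains both $K_0(N)$ and $K_r(N)$ as full subcomplexes.

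\underline{Step 2}: \textit{$X$ is $n$-connected.}

Fix a hyperbolic pair $(e,f)$ in $N$. The subcomplex $K_0(e^\perp)\subseteq X$ is full, and for each simplex $\sigma$ of $X$ we have
$$K_0(e^\perp)\cap\Link_X(\sigma)=K_0(\sigma^\perp\cap e^\perp).$$
As before, $g(\sigma^\perp\cap e^\perp)\geq g(N)-|\sigma|-1$. By \eqref{ih} with $s=0$ and Lemma \ref{outer}, the pair $(X,K_0(e^\perp))$ is $n$-connected. Thus every map $S^i\to X$ with $i\leq n$ is homotopic to a map into $K_0(e^\perp)^{(n)}$. By Step 1 with $s=0$, such a map is null-homotopic in $K_0(N)\subseteq X$.

If $r=0$, then $X=K_r(N)$ and we are done. Assume that $r\neq0$.

\underline{Step 3}: \textit{$K_r(N)$ is a retract of an $n$-connected subcomplex of $X$.}

Consider the full subcomplex $Y=K_r(N)$ of $X$. Its outer simplices are the simplices $\tau$ of $K_0(N)$, and $L_\tau=K_r(\tau^\perp)$. We have $r\in P(N)=P(\tau^\perp)$ and $g(\tau^\perp)\geq g(N)-|\tau|$. When $|\tau|\geq2$, we may apply \eqref{ih} with $k=|\tau|-1$ to see that $L_\tau$ is $(n+1-|\tau|)$-connected. By Lemma \ref{outer}, the pair $(X,X_1)$ is $(n+1)$-connected, so $X_1$ is $n$-connected by Step 2.

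The complex $X_1$ is obtained from $Y$ by attaching a cone $h * K_r(h^\perp)$ for each hyperbolic pair $h$. The subcomplex
$$X':=Y\cup\bigcup_h\, h * K_r(h^\perp)^{(n)}$$
contains the $(n+1)$-skeleton of $X_1$, so it is also $n$-connected. For $h=(e,f)$ we have $K_r(h^\perp)\subseteq K_r(e^\perp)$. By Step 1 with $s=r$, the inclusion $K_r(h^\perp)^{(n)}\to Y$ is null-homotopic and so extends over the cone. These extensions together define a retraction $X'\to Y$. Hence $Y=K_r(N)$ is $n$-connected.
\end{proof}

Both hypotheses of the stability machine follow from this theorem.
\begin{prop}\label{hyp}
Let $F=\theta(r)$, let $\mathcal G$ be $F$-admissible, and let $A\in\mathcal G$ satisfy $g(A)\geq2$. Then conditions (a) and (b) of Theorem \ref{machine} hold for $(A,F)$.
\end{prop}
\begin{proof}
Let $n\geq1$ and $N=A\oplus F^n$. As $A$ is a non-zero object of $\mathcal G$, we have $r\in P(A)$. Lemma \ref{exchange} then gives $N\cong A\oplus H^n$, so $g(N)\geq n+2\geq 3$, and $K_r(N)$ is connected by Theorem \ref{conn}. If $\{v,w\}$ is an edge, then $v^\perp\cong F\oplus\{v,w\}^\perp\cong w^\perp$. The last copy of $F$ in $N$ is a vertex, so every vertex has complement isomorphic to $A\oplus F^{n-1}$. Passing to links and using induction on $|\sigma|$, we find that
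\begin{equation}\label{cancel}
\sigma^\perp\cong A\oplus F^{n-|\sigma|}\quad\text{for every simplex $\sigma$ of $K_r(N)$ with $|\sigma|\leq n$.}
\end{equation}

Let $0\leq p<n$. An isometric embedding $F^{p+1}\to N$ is an ordered set $\sigma$ of $p+1$ mutually orthogonal $r$-pairs. If $\sigma$ is a simplex of $K_r(N)$, then $\sigma^\perp\in\mathcal G$ by \eqref{cancel}. Conversely, suppose that $\sigma^\perp\in\mathcal G$. It has positive rank, so it contains $F$, and $\sigma$ is a simplex. Thus \eqref{cancel} proves (a), and $W_n(A,F)$ has the same $(n-1)$-skeleton as $K_r(N)^{\textup{ord}}$.

Put $k=\lfloor\frac{n-2}{2}\rfloor$. We have $g(N)\geq2k+3$, and $g(\sigma^\perp)\geq 2(k-|\sigma|)+3$ for each simplex $\sigma$ by Lemma \ref{complement}(2). By Theorem \ref{conn}, $K_r(N)$ is $k$-connected and the link $K_r(\sigma^\perp)$ of $\sigma$ is $(k-|\sigma|)$-connected. So $K_r(N)^{\textup{ord}}$ is $k$-connected by Proposition \ref{ordered}. Since $k+1\leq n-1$, this proves (b).
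\end{proof}

\begin{theorem}\label{main}
Let $R$ be a principal ideal domain, let $F$ be a metabolic plane, and let $\mathcal G$ be an $F$-admissible groupoid, for example an $F$-cancellative one. Let $\mathcal A$ be a coefficient system on $\mathcal G$ of degree $d$ at $0$, and let $M\in\mathcal G$ satisfy $g(M)\geq3$. Then
$$H_i(O(M),\mathcal A(M))\to H_i(O(M\oplus F),\mathcal A(M\oplus F))$$
is stable with parameter $g(M)-2$, and hence with parameter $z(M)-c(M)-2$.
\end{theorem}
\begin{proof}
Write $F=\theta(r)$ and $m=g(M)-2$. Choose a splitting $M\cong A\oplus H^m$ with $A=B\oplus H^2$. As $M$ is a non-zero object of $\mathcal G$, we have $r\in P(M)=P(A)=P(B)$. By Lemma \ref{exchange}, $A\cong B\oplus F^2$ and $M\cong A\oplus F^m$. Applying Condition 4 of Definition \ref{admissible} $m$ times shows that $A\in\mathcal G$. Since $g(A)\geq2$, Proposition \ref{hyp} and Theorem \ref{machine} give stability with parameter $m$. The last assertion follows from Lemma \ref{zc}.
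\end{proof}
If $g(M)\leq2$, then $z(M)-3c(M)-5<0$ by Lemma \ref{zc}, and \cite[Thm. 4.7]{Nad} makes no claim. Theorem \ref{main} therefore implies that result in full. Theorem \ref{intromain} is the case of $\mathcal G=\mathcal G_F$ and constant coefficients.

\begin{rem}
The coefficient system need not be defined on all of $U\mathcal G$. If it is given only at $(A,F)$, for a single $A\in\mathcal G$ with $g(A)\geq2$, then Proposition \ref{hyp} and Theorem \ref{machine} give stability at $A\oplus F^m$ with parameter $m$, for all $m\geq1$.
\end{rem}

\section{Applications}
Coefficients are constant in this section. We first recover the statement about metabolic forms in \cite[Thm. 1.3]{Nad}, now over any principal ideal domain. As there, the constant term of the range depends on the complexity.
\begin{kor}
Let $M$ be a metabolic form and $F$ a metabolic plane. The map $H_i(O(M\oplus F))\to H_i(O(M\oplus F^2))$ is an isomorphism for
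$$i\leq\frac{\rank(M)}{4}-\frac{c(M\oplus F)}{2}-1.$$
\end{kor}
\begin{proof}
A Lagrangian of $M\oplus F$ shows that $z(M\oplus F)\geq\frac12\rank(M)+1$. Now apply Theorem \ref{intromain} to $M\oplus F$.
\end{proof}

For comparison with Grothendieck-Witt theory one stabilises by a sum of several metabolic planes. The following result allows this from any starting point, and its case $k=1$ is Corollary \ref{introoffset}.
\begin{kor}
Let $M$ be a non-degenerate form and let $B=\theta(r_1)\oplus\dots\oplus\theta(r_k)$. The map $H_i(O(M\oplus B^n))\to H_i(O(M\oplus B^{n+1}))$ is an isomorphism for $i\leq\frac{(n-1)k-3}{2}$.
\end{kor}
\begin{proof}
We may assume that $n\geq1$. Each $r_j$ lies in $P(B)$, so $B^n\cong B\oplus H^{(n-1)k}$ by Lemma \ref{exchange}. The map in question is the composite of the stabilisations by $\theta(r_1),\dots,\theta(r_k)$. The $j$-th of these starts from a form that has $\theta(r_j)$ as a summand and has Witt index at least $(n-1)k$, so Theorem \ref{intromain} applies to it.
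\end{proof}
For $R=\mathbb Z$, $M=0$ and $B=\theta(1)\cong\textup{diag}(1,-1)$, we find that the homology of the odd orthogonal group $O_{\langle n,n\rangle}(\mathbb Z)$ is stable in degrees at most $\frac{n-4}{2}$. The corresponding bound in \cite[Sec. 5]{Nad} is $\frac{n-9}{2}$.

\begin{thebibliography}{MvdK02}
\bibitem[CDH+26]{nine} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, and W. Steimle. \textit{Hermitian K-theory for stable $\infty$-categories III: Grothendieck-Witt groups of rings}. Ann. of Math. 204 (2026), 119--220.
\bibitem[Cha87]{Cha} R. Charney. \textit{A generalization of a theorem of Vogtmann}. J. Pure Appl. Algebra 44 (1987), 107--125.
\bibitem[Fri17]{Fri} N. Friedrich. \textit{Homological stability of automorphism groups of quadratic modules and manifolds}. Doc. Math. 22 (2017), 1729--1774.
\bibitem[GRW18]{GRW} S. Galatius and O. Randal-Williams. \textit{Homological stability for moduli spaces of high dimensional manifolds. I}. J. Amer. Math. Soc. 31 (2018), 215--264.
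\bibitem[HS21]{HS} F. Hebestreit and W. Steimle. \textit{Stable moduli spaces of hermitian forms}. Preprint, 2021.
\bibitem[MvdK02]{MvdK} B. Mirzaii and W. van der Kallen. \textit{Homology stability for unitary groups}. Doc. Math. 7 (2002), 143--166.
\bibitem[Nad25]{Nad} V. Nadig. \textit{Homological stability for automorphisms of symmetric bilinear forms}. Preprint, 2025. arXiv:2512.13469.
\bibitem[RWW17]{RWW} O. Randal-Williams and N. Wahl. \textit{Homological stability for automorphism groups}. Adv. Math. 318 (2017), 534--626.
\bibitem[vdK80]{vdK} W. van der Kallen. \textit{Homology stability for linear groups}. Invent. Math. 60 (1980), 269--295.
\bibitem[Vog81]{Vog} K. Vogtmann. \textit{Spherical posets and homology stability for $O_{n,n}$}. Topology 20 (1981), 119--132.
\end{thebibliography}
\end{document}
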